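\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
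\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Symplectic normal forms of Gelfand-Cetlin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Gelfand-Cetlin system} has smooth isotropic fibers, which Cho, Kim and Oh described as iterated sphere bundles. We determine the integrable system itself around every fiber. To each face of the Gelfand-Cetlin polytope we attach an explicit product of model systems, and we prove that it is symplectomorphic to the Gelfand-Cetlin system over the whole open star of the face. This region is dense in the co-adjoint orbit and cannot be enlarged. We deduce normal forms for the orthogonal Gelfand-Cetlin systems as well. We also decide exactly which unitary fibers are products of spheres.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

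The Hermitian $n\times n$ matrices with a given spectrum $\lambda$ form a co-adjoint orbit $(\cO_\lambda,\omega_\lambda)$ of the unitary group. Guillemin and Sternberg \cite{GS1} showed that the eigenvalues of the leading principal submatrices make up a completely integrable system $\Phi_\lambda$ on it, the \emph{Gelfand-Cetlin system}, with a convex polytope $\Delta_\lambda$ as its image. A symplectic toric manifold has one standard chart for each face of its polytope, and these charts describe all singularities of the moment map. The purpose of this paper is to construct the corresponding charts for $\Phi_\lambda$. The difficulty is that $\Phi_\lambda$ has degenerate singularities, whose fibers need not be tori.

The fibers themselves are well understood. Cho, Kim and Oh \cite[Theorem A]{CKO} proved that each fiber is an isotropic submanifold, that it is an iterated bundle of products of odd dimensional spheres, and that its diffeomorphism type is constant along the relative interior of a face. Bouloc, Miranda and Zung \cite{BMZ} obtained smoothness and isotropy independently, and split each fiber into factors indexed by the blocks of equal entries in the Gelfand-Cetlin pattern. Carlson and Lane \cite{CL} wrote these factors as balanced products of unitary groups and computed their cohomology rings. Recently Choi and Kim \cite{ChK} described the maximal torus action on them.

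Much less is known about the system near a fiber. Zung's problem \cite[Problem 2.9]{BMMT} asks for the geometry of neighborhoods of singular fibers in systems arising from toric degenerations, and \cite{CL} records the normal form problem as open already for Gelfand-Cetlin systems. Alamiddine \cite{Al} found a symplectic normal form at the $S^3$-fiber of a regular $U(3)$-orbit. Carlson and Lane give a weak local model of the orbit over one face or two adjoining faces. With integrable normal forms as the stated goal, Lane \cite{La} computed the local invariants of the $U(n-1)$-action on $\cO_\lambda$, which govern two consecutive rows of the pattern.

Our main theorem solves the normal form problem for every fiber of every $\Phi_\lambda$. For a face $f$, let $\mathring f$ be its relative interior, and let $\St(f)$ be its \emph{open star}, the complement in $\Delta_\lambda$ of the facets not containing $f$.

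\begin{thmx}[Theorem~\ref{thm_main}]\label{thmA}
For each face $f$ of $\Delta_\lambda$ there are an exact symplectic manifold $M_f$ and a map $\Psi_f\colon M_f\to\R^{n(n+1)/2}$, given by the explicit formulas of Section~\ref{sec_models}, with the following property. For every $\bu\in\mathring f$ there is a symplectomorphism
\[
\varphi\colon(\bu+\Psi_f)^{-1}(\St(f))\longrightarrow\Phi_\lambda^{-1}(\St(f))
\qquad\text{with}\qquad \Phi_\lambda\circ\varphi=\bu+\Psi_f .
\]
The system $(M_f,\Psi_f)$ is a direct product over the blocks of $f$, and each factor depends only on the shape of its block.
\end{thmx}

The manifold $M_f$ is a vector bundle over an iterated sphere bundle, and $\Psi_f^{-1}(0)$ is its zero section, which is isotropic. Restricting Theorem~\ref{thmA} to the zero section therefore recovers the smoothness, the isotropy, the sphere bundle structure and the product decomposition of the fibers. The theorem says further that the product decomposition and the constancy along faces hold for the germ of the integrable system, up to symplectomorphism. Its domain is dense in $\cO_\lambda$ and is the largest possible. In particular, every Lagrangian fiber has a fiberwise convex Weinstein neighborhood of full volume (Corollary~\ref{cor_main}).

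The construction is compatible with complex conjugation. This settles the same problem for the orthogonal systems, whose fibers were studied in \cite{CK,CL}.

\begin{thmx}[Theorem~\ref{thm_orth}]\label{thmB}
Near any fiber, the Gelfand-Cetlin system on a co-adjoint orbit of $SO(n)$ is symplectomorphic to an explicit product system. A block of positive value contributes its factor from Theorem~\ref{thmA}, with the symplectic form doubled. A block of value zero contributes the cotangent bundle of a manifold of real orthonormal frames.
\end{thmx}

Cho, Kim and Oh pointed out that their iterated bundle can be non-trivial, since $SU(3)$ occurs as a fiber. Our last theorem gives the exact criterion for a fiber to be a product of spheres. Here $m_k(c)$ is the number of entries of the block $c$ in the $k$-th row of the pattern.

\begin{thmx}[Theorem~\ref{thm_spheres}]\label{thmC}
A fiber of $\Phi_\lambda$ is diffeomorphic to a product of spheres if and only if it is homotopy equivalent to one. This happens if and only if, for every block $c$ and all $k<l$ with $m_k(c)\ge m_l(c)+2$, the pair $(m_k(c),m_l(c))$ is $(2,0)$ or $(4,2)$.
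\end{thmx}

\begin{remark}
To prove Theorem~\ref{thmA}, we write both systems as symplectic reductions of a chain of $n$ Hamiltonian manifolds, one for each pair of consecutive rows. Although no group need act transitively on a fiber, the central fiber of each link of the chain is a single orbit, so the two chains can be compared link by link. Two ingredients of the comparison come from earlier work. Lemma~\ref{lem_local} is a two-sided version of Lane's computation \cite{La}. Lemma~\ref{lem_extend} adapts the centered spaces of Karshon and Tolman \cite{KT} and the Liouville flow argument of Karshon and Ziltener \cite{KZ}, who also consider centered spaces for non-abelian groups. We prove both lemmas in the form we need.
\end{remark}

Section~\ref{sec_GC} fixes conventions, and Section~\ref{sec_blocks} encodes a face by a collection of words. The models are defined in Section~\ref{sec_models}, where the main theorem is stated and illustrated. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections~\ref{sec_proof}, \ref{sec_orth} and \ref{sec_spheres}, respectively.

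\section{Gelfand-Cetlin systems and Hamiltonian actions}\label{sec_GC}

This section sets up notation and recalls two standard facts on moment maps.

\subsection{The Gelfand-Cetlin system on $\cO_\lambda$}

Let $\cH_k$ be the space of Hermitian $k\times k$ matrices, identified with $\mathfrak u(k)^*$ by $\langle x,A\rangle=\tr(\ii xA)$. We write $x^{(j)}$ for the upper-left $j\times j$ corner of $x$, and we embed $U(j)$ in $U(k)$ in the same corner. For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, the orbit $\cO_\lambda\subset\cH_n$ carries the Kirillov-Kostant-Souriau (KKS) form
\[
\omega_\lambda([A,x],[A',x])=\langle x,[A,A']\rangle=\langle [A',x],A\rangle .
\]
For $\Lambda\in\cO_\lambda$, its pull-back under $g\mapsto g\Lambda g^{-1}$ is $-d\langle\Lambda,g^{-1}dg\rangle$.

The Gelfand-Cetlin (GC) system is $\Phi_\lambda(x)=(u^k_j)_{1\le j\le k\le n}$, where $u^k_1\ge\dots\ge u^k_k$ are the eigenvalues of $x^{(k)}$. We call $(k,j)$ a \emph{position} in \emph{row} $k$. By \cite{GS1}, the image $\Delta_\lambda$ is defined by $u^n_j=\lambda_j$ and
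\begin{equation}\label{eq_chain}
u^k_1\ge u^{k-1}_1\ge u^k_2\ge\dots\ge u^{k-1}_{k-1}\ge u^k_k\qquad(1\le k\le n),
\end{equation}
and the preimage of its relative interior is open and dense. We call \eqref{eq_chain} the $k$-th \emph{chain}.

\subsection{Cross-sections and slices}

Moment maps are equivariant and satisfy $\iota_{A_N}\omega=d\langle\mu,A\rangle$, where $A_N$ is the vector field generated by $A$ on the manifold $N$. An \emph{isomorphism} of Hamiltonian manifolds is an equivariant symplectomorphism intertwining the moment maps. If $\omega=-d\theta$ with $\theta$ invariant, then $\langle\mu,A\rangle=\theta(A_N)$ defines a moment map. We use two instances.
\begin{itemize}
\item On $T^*U(k)=U(k)\times\cH_k$, let $\theta=\langle\xi,g^{-1}dg\rangle$. The action
\begin{equation}\label{eq_action}
(h',h)\cdot(g,\xi)=(h'gh^{-1},h\xi h^{-1})
\end{equation}
of $U(k)\times U(k)$ has moment map $(g\xi g^{-1},-\xi)$.
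\item On $\C^m$, let $\theta=\re(\ii\zeta^*d\zeta)$. Then $\omega_0=-d\theta$ is given by $\omega_0(\zeta_1,\zeta_2)=2\im(\zeta_1^*\zeta_2)$, and $U(m)$ acts with moment map $\zeta\zeta^*$.
\end{itemize}

\begin{lemma}[Cross-section theorem, \cite{GS2}]\label{lem_cross}
Let $K\subset G$ be compact groups, and use an invariant inner product to write $\mathfrak g=\fk\oplus\mathfrak m$ and $\fk^*\subset\mathfrak g^*$. Let $S\subset\fk^*$ be an open $K$-invariant set whose points have $G$-stabilizers contained in $K$. For a Hamiltonian $G$-manifold $(N,\omega,\mu)$, the set $\mu^{-1}(S)$ is a symplectic submanifold on which $K$ acts with moment map $\mu$.
\end{lemma}

\begin{proof}
If $\mu(p)\in S$, then $A\mapsto A\cdot\mu(p)$ is a bijection $\mathfrak m\to\mathfrak m^*$. Hence $\mu$ is transverse to $S$ and $\mathfrak m\cdot p$ is a symplectic subspace. Its symplectic complement is $T_p\mu^{-1}(S)$.
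\end{proof}

If $K$ acts with moment map $\mu$ and $\mu(p)=0$, the \emph{symplectic slice} at $p$ is the symplectic representation $\ker d\mu_p/T_p(K\cdot p)$ of the stabilizer of $p$. The following is a form of the equivariant isotropic embedding theorem, and does not require $K$ to be connected.

\begin{theorem}[Marle \cite{Ma}, Guillemin-Sternberg \cite{GS2}]\label{thm_MGS}
Let $K$ be a compact Lie group, and let $p,p'$ lie in the zero levels of two Hamiltonian $K$-manifolds. If they have the same stabilizer and isomorphic symplectic slices, then $K\cdot p$ and $K\cdot p'$ have isomorphic invariant open neighborhoods.
\end{theorem}

\section{Blocks of a face and their words}\label{sec_blocks}

We now extract the combinatorial data on which the models depend. Fix a face $f$ of $\Delta_\lambda$ and a point $\bu\in\mathring f$. Then $\St(f)$ consists of the points of $\Delta_\lambda$ at which every inequality in \eqref{eq_chain} that is strict at $\bu$ remains strict.

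\begin{definition}
Join two neighboring positions of a chain when their coordinates are equal on $f$. The connected components of the resulting graph are the \emph{blocks} of $f$. For a block $c$, let $u_c$ be the common value of the coordinates of $\bu$ on $c$. Let $m_k(c)$ be the number of positions of $c$ in row $k$, with $m_0(c)=0$.
\end{definition}

These are the components of the pattern used in \cite{BMZ,CL}. Apart from the constant coordinates, they are the regions into which $f$ cuts the ladder diagram of \cite{CKO}.

Two positions of the same chain belong to the same block exactly when they have the same value at $\bu$. So each block meets the $k$-th chain in an interval, and the blocks meeting this chain have distinct values. Since the rows alternate along the chain, $|m_k(c)-m_{k-1}(c)|\le1$.

\begin{definition}\label{def_word}
The \emph{word} $w(c)=w_1\cdots w_n$ of a block $c$ with \emph{heights} $m_k=m_k(c)$ is given by
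\[
w_k=\begin{cases}
\up&\text{if } m_k=m_{k-1}+1,\\
\dn&\text{if } m_k=m_{k-1}-1,\\
+&\text{if } m_k=m_{k-1}>0\text{ and the interval begins in row }k-1,\\
-&\text{if } m_k=m_{k-1}>0\text{ and the interval begins in row }k.
\end{cases}
\]
If $m_k=m_{k-1}=0$, we take $w_k$ to be either sign. Such letters have no effect and are omitted in examples. We put $\epsilon_k=\pm1$ if $w_k=\pm$, and $\epsilon_k=0$ if $w_k$ is an arrow.
\end{definition}

\begin{example}\label{ex_F3}
Let $\lambda=(\lambda_1,0,\lambda_3)$ with $\lambda_1>0>\lambda_3$, and let $f$ be the vertex $u^1_1=u^2_1=u^2_2=0$. The block of value $0$ has heights $1,2,1$ and word $\up\up\dn$. The other two blocks have the word $\up$.
\end{example}

\section{Model systems}\label{sec_models}

In this section we build a system from each word and state the normal form theorem.

\subsection{The model of a word}

Let $w$ be a word with heights $m_k$. Let $D$ be the set of $k$ with $w_k=\dn$, and $P$ the set of $k$ for which $w_k$ is a sign. Let $a_k$ be the number of letters $\up$ among $w_1,\dots,w_k$, and regard $\C^{a_k}$ as the span of the standard vectors $e_1,\dots,e_{a_k}$ in $\C^{a_n}$. Put
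\begin{align*}
Y_w&=\{(v_k)_{k\in D}\mid v_k\in\C^{a_k},\text{ and the $v_k$ are orthonormal}\},\\
E_k&=\C^{a_k}\cap\{v_j\mid j\in D,\ j\le k\}^\perp .
\end{align*}
Then $E_k$ is a Hermitian vector bundle of rank $m_k$ over $Y_w$. For $k\in D$, the vector $v_k$ ranges over the unit sphere of $E_{k-1}$. So $Y_w$ is an iterated bundle of the spheres $S^{2m_k+1}$, $k\in D$. It is the balanced product of \cite{CL}, written in terms of frames.

\begin{definition}\label{def_model}
Let $M_w$ be the total space of the vector bundle over $Y_w$ whose points $(v,q,z)$ consist of
\[
v\in Y_w,\qquad q_k\in E_k\oplus\R v_k\quad(k\in D),\qquad z_k\in E_k\quad(k\in P).
\]
Equip it with the forms
\begin{equation}\label{eq_theta}
\theta_w=\sum_{k\in D}\re(\ii q_k^*\,dv_k)+\sum_{k\in P}\epsilon_k\re(\ii z_k^*\,dz_k),\qquad\omega_w=-d\theta_w .
\end{equation}
Define Hermitian operators $X_k$ on $E_k$, extended by zero to $\C^{a_n}$ when convenient, by $X_n=0$ and
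\begin{equation}\label{eq_rec}
X_{k-1}=\begin{cases}
\text{the compression of $X_k$ to $E_{k-1}$}&\text{if }w_k=\up,\\
X_k+\frac12(q_kv_k^*+v_kq_k^*)&\text{if }w_k=\dn,\\
X_k+\epsilon_kz_kz_k^*&\text{if }w_k=\pm .
\end{cases}
\end{equation}
\end{definition}

For $k\in D$ and fixed $X_k$, the map $q_k\mapsto X_{k-1}$ is a bijection onto the Hermitian operators on $E_{k-1}$ whose compression to $E_k$ is $X_k$.

\subsection{The model of a face}

Set
\[
Y_f=\prod_cY_{w(c)},\qquad M_f=\prod_cM_{w(c)},\qquad\theta_f=\sum_c\theta_{w(c)},\qquad\omega_f=-d\theta_f ,
\]
where $c$ runs over the blocks of $f$. A superscript $c$ refers to the factor $M_{w(c)}$. Define $\Psi_f\colon M_f\to\R^{n(n+1)/2}$ by filling the positions of $c$ in row $k$ with the eigenvalues of $X^c_k$ on $E^c_k$, in decreasing order.

By \eqref{eq_rec}, the set $\Psi_f^{-1}(0)$ is the zero section $Y_f$, on which $\theta_f$ vanishes. The model is homogeneous: for $t>0$, the map $(v,q,z)\mapsto(v,tq,\sqrt t\,z)$ multiplies both $\theta_f$ and $\Psi_f$ by $t$.

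\begin{lemma}\label{lem_domain}
The set $M_f(\bu):=(\bu+\Psi_f)^{-1}(\St(f))$ is the open neighborhood of $Y_f$ defined by
\begin{equation}\label{eq_domain}
u_c+\min\operatorname{spec}(X^c_{k-1}\oplus X^c_k)>u_{c'}+\max\operatorname{spec}(X^{c'}_{k-1}\oplus X^{c'}_k)
\end{equation}
for all $k$ and all blocks $c,c'$ meeting the $k$-th chain with $u_c>u_{c'}$.
\end{lemma}

\begin{proof}
Row $n$ of $\bu+\Psi_f$ is $\lambda$. Eigenvalues interlace under compression to a hyperplane and under a rank one perturbation. Hence \eqref{eq_rec} and Definition~\ref{def_word} show that the inequalities \eqref{eq_chain} within a block hold on all of $M_f$. Given these, \eqref{eq_domain} says that the inequalities between consecutive blocks hold strictly.
\end{proof}

We can now state the main theorem. Its proof occupies Section~\ref{sec_proof}.

\begin{theorem}\label{thm_main}
For every face $f$ of $\Delta_\lambda$, the form $\omega_f$ is symplectic. For every $\bu\in\mathring f$ there is a symplectomorphism
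\[
\varphi\colon(M_f(\bu),\omega_f)\longrightarrow(\Phi_\lambda^{-1}(\St(f)),\omega_\lambda)
\]
such that $\Phi_\lambda\circ\varphi=\bu+\Psi_f$. In particular, $\varphi$ maps $Y_f$ onto $\Phi_\lambda^{-1}(\bu)$.
\end{theorem}

\begin{example}
The word $\up\pm\cdots\pm\dn$ with $j$ signs gives $T^*S^1\times\C^j$. The functions are $X_k=t+\sum_{l>k}\epsilon_l|z_l|^2$, where $t=v^*q$. Without the last letter one gets $\C^j$ and $t=0$. So if all heights are at most one, Theorem~\ref{thm_main} gives the usual toric chart.
\end{example}

\begin{example}
For the vertex in Example~\ref{ex_F3},
\[
M_f=\{(v,q)\in\C^2\times\C^2\mid |v|=1,\ v^*q\in\R\}\cong T^*S^3 .
\]
The non-constant components of $\Psi_f$ are $\re(e_1^*q\,v^*e_1)$ and $\frac12(v^*q\pm|q|)$. Thus a normal form of the kind found in \cite{Al} holds on the whole region $2\lambda_3<v^*q\pm|q|<2\lambda_1$.
\end{example}

\begin{example}
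Let $\lambda_1=\dots=\lambda_m>0>\lambda_{m+1}=\dots=\lambda_{2m}$, so that $\cO_\lambda=\mathrm{Gr}(m,2m)$, and let all non-constant coordinates of $\bu$ be $0$. The block of value $0$ has the word $\up^m\dn^m$, and the other two blocks contribute points. Then $M_f\cong T^*U(m)$ consists of the pairs of a unitary frame $v$ and a matrix $X_m\in\cH_m$. The map $\Psi_f$ lists the eigenvalues of the compressions of $X_m$ to the standard flag and to the flag $E_m\supset E_{m+1}\supset\cdots$ defined by $v$. The domain $M_f(\bu)$ is $\{\lambda_{2m}<X_m<\lambda_1\}$.
\end{example}

\begin{corollary}\label{cor_main}
Let $\bu\in\mathring f$.
\begin{enumerate}
\item Up to symplectomorphism, the germ of $\Phi_\lambda-\bu$ along $\Phi_\lambda^{-1}(\bu)$ depends only on the blocks of $f$. In particular, it does not depend on $\bu\in\mathring f$.
\item If $\Phi_\lambda^{-1}(\bu)$ is Lagrangian, then $M_f\cong T^*Y_f$, the domain $M_f(\bu)$ is fiberwise convex, and the image of $\varphi$ has full volume in $\cO_\lambda$.
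\item The systems $\Phi_\lambda$ and $\bu+\Psi_f$ are not isomorphic over any open subset of $\R^{n(n+1)/2}$ that meets $\Delta_\lambda\setminus\St(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem~\ref{thm_main}.

For (2), note that the variables $q$ have total dimension $\dim Y_f$. So the fiber is Lagrangian exactly when there are no variables $z$. In that case \eqref{eq_theta} exhibits $\theta_f$ as the pull-back of the tautological form under a map $M_f\to T^*Y_f$ of vector bundles of equal rank. This map is an isomorphism because $\omega_f$ is non-degenerate. The operators $X^c_k$ are linear in $q$, so the conditions \eqref{eq_domain} are convex in $q$. The complement of the image of $\varphi$ is semialgebraic with empty interior, and hence has measure zero.

For (3), let $\bu'\in\Delta_\lambda\setminus\St(f)$. The midpoint of $\bu$ and $\bu'$ lies in $\St(f)$, so it is a value of $\bu+\Psi_f$. By homogeneity, so is every point of the ray from $\bu$ through $\bu'$. This ray leaves $\Delta_\lambda$ at $\bu'$, so the two images differ in every neighborhood of $\bu'$.
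\end{proof}

\section{Normal forms over open stars}\label{sec_proof}

We prove Theorem~\ref{thm_main} by presenting both sides as reductions of the same shape. Let $H_0=1,H_1,\dots,H_n$ be compact groups, and let $N_k$ be a Hamiltonian $H_{k-1}\times H_k$-manifold for $1\le k\le n$. Then $H=H_1\times\dots\times H_n$ acts on $N_1\times\dots\times N_n$, and we write $[N_1,\dots,N_n]$ for the reduction at zero. In all cases below the action is free, so the reduction is a symplectic manifold.

\subsection{The model as a reduction}

Fix a word $w$, and put $\hat m_k=\max(m_{k-1},m_k)$. Let $C_k(w)$ be $T^*U(\hat m_k)$ if $w_k$ is an arrow, and $T^*U(m_k)\times\C^{m_k}$ if it is a sign. We write its points as $(g,\xi,\zeta)$, ignoring $\zeta$ in the first case, and give it the one-form
\[
\vartheta_k=\langle\xi,g^{-1}dg\rangle+\epsilon_k\re(\ii\zeta^*d\zeta).
\]
The group $U(m_{k-1})\times U(m_k)$ acts by \eqref{eq_action} and $\zeta\mapsto h'\zeta$. The moment map is $(\ell_k,-r_k)$, where
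\begin{equation}\label{eq_lr}
\ell_k=(g\xi g^{-1})^{(m_{k-1})}+\epsilon_k\zeta\zeta^*,\qquad r_k=\xi^{(m_k)} .
\end{equation}

\begin{proposition}\label{prop_model}
There is a diffeomorphism $[C_1(w),\dots,C_n(w)]\cong M_w$ under which the reduced form is $\omega_w$ and $r_k$ is unitarily equivalent to $X_k$. In particular, $\omega_w$ is symplectic.
\end{proposition}

\begin{proof}
For $v\in Y_w$, choose orthonormal bases of the spaces $E_k$, written as $a_n\times m_k$ matrices $b_k$. Put
\[
b_k^-=\begin{cases}(b_{k-1},e_{a_k})&\text{if }w_k=\up,\\ b_{k-1}&\text{otherwise,}\end{cases}
\qquad
b_k^+=\begin{cases}(b_k,v_k)&\text{if }w_k=\dn,\\ b_k&\text{otherwise.}\end{cases}
\]
Both are orthonormal bases of $E_{k-1}+E_k$, so $b_k^+=b_k^-g_k$ for a unique $g_k\in U(\hat m_k)$. Conversely, these equations determine $(v,b)$ recursively from $(g_1,\dots,g_n)$. This identifies $\prod_kU(\hat m_k)$ with the bundle of all $(v,b)$. The group $H=\prod_kU(m_k)$ acts on it freely, by $b_k\mapsto b_kh_k^{-1}$.

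The quantities
\[
\hat X_k=b_k^+\xi_k(b_k^+)^*=b_k^-g_k\xi_kg_k^{-1}(b_k^-)^*,\qquad X_k=b_kr_kb_k^*,\qquad z_k=b_{k-1}\zeta_k
\]
are $H$-invariant. By \eqref{eq_lr}, the compressions of $\hat X_k$ to $E_k$ and $E_{k-1}$ are $X_k$ and $b_{k-1}\ell_kb_{k-1}^*-\epsilon_kz_kz_k^*$, respectively. So the zero level equations $\ell_k=r_{k-1}$ and $r_n=0$ amount to $X_n=0$ and \eqref{eq_rec} for unique vectors $q_k$, with $\hat X_k=X_{k-1}$ for $k\in D$ and $\hat X_k=X_k$ otherwise. Hence the quotient of the zero level is $M_w$.

It remains to compute $\sum_k\vartheta_k$ on the zero level. Differentiating $b_k^+=b_k^-g_k$ gives
\[
\langle\xi_k,g_k^{-1}dg_k\rangle=\tr\big(\ii(b_k^+)^*\hat X_k\,db_k^+\big)-\tr\big(\ii(b_k^-)^*\hat X_k\,db_k^-\big).
\]
Put $\alpha_k=\tr(\ii b_k^*X_k\,db_k)$, so that $\alpha_0=\alpha_n=0$.

If $w_k=\up$, then $X_k$ and $X_{k-1}$ define the same Hermitian form on $\C^{a_{k-1}}$, which contains the columns of $b_{k-1}$ and $db_{k-1}$. Hence $\vartheta_k=\alpha_k-\alpha_{k-1}$.

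If $w_k$ is a sign, then $\hat X_k=X_k=X_{k-1}-\epsilon_kz_kz_k^*$. Hence
\[
\vartheta_k-\alpha_k+\alpha_{k-1}=\epsilon_k\re\big(\ii z_k^*\,db_{k-1}\,\zeta_k+\ii\zeta_k^*\,d\zeta_k\big)=\epsilon_k\re(\ii z_k^*\,dz_k).
\]

If $w_k=\dn$, drop the index $k$ from $b_k,v_k,q_k$ and put $t=v^*q\in\R$. We have
\[
b^*X_{k-1}=b^*X_k+\tfrac12b^*qv^*,\quad v^*X_{k-1}=\tfrac12(tv^*+q^*),\quad v^*db=-dv^*\,b,\quad bb^*q=q-tv .
\]
Together with $d(v^*v)=0$, these give
\[
\vartheta_k-\alpha_k+\alpha_{k-1}=-\tfrac\ii2\,dv^*(q-tv)+\tfrac\ii2(tv^*+q^*)\,dv=\re(\ii q^*dv).
\]

Summing over $k$ shows that $\sum_k\vartheta_k$ is the pull-back of $\theta_w$.
\end{proof}

\subsection{The orbit as a reduction}

For each $k$, fix $\Lambda_k\in\cH_k$ whose spectrum is row $k$ of $\bu$. For each block $c$ meeting row $k$, fix an orthonormal basis $e^k_{c,1},\dots,e^k_{c,m_k(c)}$ of the $u_c$-eigenspace. These bases identify the stabilizer $H_k\subset U(k)$ of $\Lambda_k$ with $\prod_cU(m_k(c))$. The space $\mathfrak h_k^*$ consists of the Hermitian matrices $\xi=\bigoplus_c\xi^c$ commuting with $\Lambda_k$.

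Let $K_k=H_{k-1}\times H_k$. Let $\Omega_k\subset\fk_k^*$ be the set of pairs $(\eta,\xi)$ such that
\[
\min\operatorname{spec}(\eta^c\oplus\xi^c)>\max\operatorname{spec}(\eta^{c'}\oplus\xi^{c'})
\]
for all blocks $c,c'$ meeting the $k$-th chain with $u_c>u_{c'}$. It is an invariant convex open neighborhood of $(\Lambda_{k-1},\Lambda_k)$, and the $U(k-1)\times U(k)$-stabilizers of its points lie in $K_k$. By Lemma~\ref{lem_cross},
\[
B_k=\big\{(g,\xi)\in T^*U(k)\ \big|\ (\eta,\xi)\in\Omega_k,\text{ where }\eta=(g\xi g^{-1})^{(k-1)}\big\}
\]
is a Hamiltonian $K_k$-manifold. Since $K_k$ fixes $(\Lambda_{k-1},\Lambda_k)$, we may take its moment map to be
\[
\mu=(\eta-\Lambda_{k-1},\ \Lambda_k-\xi).
\]

\begin{proposition}\label{prop_orbit}
There is a symplectomorphism $[B_1,\dots,B_n]\cong\Phi_\lambda^{-1}(\St(f))$ under which the eigenvalues of $\xi_k^c$ are the components of $\Phi_\lambda$ at the positions of $c$ in row $k$.
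\end{proposition}

\begin{proof}
Put $\gamma_k=g_1\cdots g_k\in U(k)$. The group $H$ acts by $\gamma_k\mapsto\gamma_kh_k^{-1}$, hence freely. Its zero level is given by $\eta_k=\xi_{k-1}$ and $\xi_n=\Lambda_n$. With $x=\gamma_n\Lambda_n\gamma_n^{-1}\in\cO_\lambda$, these equations say that
\begin{equation}\label{eq_xk}
x^{(k)}=\gamma_k\xi_k\gamma_k^{-1}\qquad(1\le k\le n).
\end{equation}
The conditions $(\xi_{k-1},\xi_k)\in\Omega_k$ then give the assertion on eigenvalues and show that $\Phi_\lambda(x)\in\St(f)$.

Conversely, let $\Phi_\lambda(x)\in\St(f)$. Then the eigenvalues of $x^{(k)}$ at positions in different blocks are different. A point of the zero level over $x$ is a choice of matrices $\gamma_k$ sending each $u_c$-eigenspace of $\Lambda_k$ to the spectral subspace of $x^{(k)}$ belonging to $c$. These choices form one $H$-orbit. So $x$ defines a smooth bijection $[B_1,\dots,B_n]\to\Phi_\lambda^{-1}(\St(f))$.

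Finally, $g_k=\gamma_{k-1}^{-1}\gamma_k$ and \eqref{eq_xk} give
\[
\langle\xi_k,g_k^{-1}dg_k\rangle=\langle x^{(k)},d\gamma_k\,\gamma_k^{-1}\rangle-\langle x^{(k-1)},d\gamma_{k-1}\,\gamma_{k-1}^{-1}\rangle .
\]
The sum over $k$ is $\langle\Lambda_n,\gamma_n^{-1}d\gamma_n\rangle$. So the bijection pulls $\omega_\lambda$ back to the reduced form. It is therefore a bijective immersion, and hence a symplectomorphism.
\end{proof}

\subsection{Comparison of the links}

Fix $k$. In this subsection we consider only blocks that meet the $k$-th chain, and the \emph{type} of a block is the $k$-th letter of its word. The product
\[
C_k=\prod_cC_k(w(c))
\]
is a Hamiltonian $K_k$-manifold. Its moment map is $\mu'=(\ell_k,-r_k)$, where now $\ell_k=\bigoplus_c\ell^c_k$ and $r_k=\bigoplus_cr^c_k$.

In each factor, \eqref{eq_lr} shows that $\xi$ is conjugate to $\ell^c_k$ or to $r^c_k$, and that $|\zeta|^2=|\tr\ell^c_k-\tr r^c_k|$ when $\zeta$ is present. So $\mu'$ is proper, and its zero level is the orbit of the point $p'$ with $g=1$, $\xi=0$, $\zeta=0$ in every factor. The stabilizer of $p'$ is
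\[
L=\prod_cU(\check m_k(c)),\qquad\check m_k=\min(m_{k-1},m_k),
\]
embedded diagonally in $K_k$ through the upper-left corners. The symplectic slice at $p'$ is the sum of the standard representations $(\C^{m_k(c)},\epsilon_k(c)\,\omega_0)$ over the blocks of type $\pm$.

\begin{lemma}[cf.\ \cite{La}]\label{lem_local}
The zero level of $B_k$ is the orbit of a point $p$ with stabilizer $L$, and the symplectic slices at $p$ and $p'$ are isomorphic.
\end{lemma}

\begin{proof}
\emph{The orbit.} The zero level consists of the points $(g,\Lambda_k)$ such that
\[
x:=g\Lambda_kg^{-1}=\begin{pmatrix}\Lambda_{k-1}&y\\y^*&s\end{pmatrix}
\]
for some $s\in\R$ and $y\in\C^{k-1}$. Write $y=\sum_cy^c$ according to the eigenspaces of $\Lambda_{k-1}$. Then
\begin{equation}\label{eq_R}
R(t):=\frac{\det(t-\Lambda_k)}{\det(t-\Lambda_{k-1})}=\prod_c(t-u_c)^{m_k(c)-m_{k-1}(c)}=t-s-\sum_c\frac{|y^c|^2}{t-u_c}.
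\end{equation}
So $s$ and the norms $|y^c|$ are determined by $\bu$, and $y^c\ne0$ exactly for the blocks of type $\dn$. Hence $H_{k-1}$ is transitive on the possible $x$. Since $x$ determines $g$ up to $H_k$, the zero level is a single orbit. It is non-empty by Proposition~\ref{prop_orbit}, because $\bu$ is a value of $\Phi_\lambda$.

\emph{The stabilizer.} Choose $y^c=\ii|y^c|\,e^{k-1}_{c,m_{k-1}(c)}$ for the blocks of type $\dn$. (The factor $\ii$ matters only in Section~\ref{sec_orth}.) Let $F_c$ be the span of the $e^{k-1}_{c,j}$ with $j\le\check m_k(c)$, and let $e$ be the last standard vector of $\C^k$. Then $\ker(x-u_c)=F_c$, unless $c$ has type $\up$. In that case $R(u_c)=0$, and $\ker(x-u_c)$ is the orthogonal sum of $F_c$ and the line spanned by
\[
n_c=e+\sum_{c'\text{ of type }\dn}\frac{y^{c'}}{u_c-u_{c'}} .
\]
Let $g$ send $e^k_{c,j}$ to $e^{k-1}_{c,j}$ for $j\le\check m_k(c)$, and send $e^k_{c,m_k(c)}$ to $n_c/|n_c|$ for $c$ of type $\up$. Put $p=(g,\Lambda_k)$. A pair $(h',h)\in K_k$ fixes $p$ exactly when $h'y=y$ and $h=g^{-1}h'g$. The first condition says that $h'\in\prod_cU(F_c)$, and such an $h'$ fixes every $n_c$. So the stabilizer is $L$.

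\emph{The slice.} The space $\ker d\mu_p$ consists of the vectors $(Ag,0)$, $A\in\mathfrak u(k)$, for which $\dot x=[A,x]$ satisfies $\dot x^{(k-1)}=0$. The map $(Ag,0)\mapsto\dot x$ has kernel $T_p(H_k\cdot p)$, and it pulls the KKS form back to the symplectic form. Since $\tr\dot x=0$, its image consists of the matrices
\[
\dot x=\dot ye^*+e\dot y^*,\qquad\dot y\in\C^{k-1},
\]
whose compression to every eigenspace of $x$ vanishes. This means that, for every block $c$ of type $\up$,
\[
\dot y^c=0\qquad\text{and}\qquad\sum_{c'\text{ of type }\dn}\frac{\re\big((y^{c'})^*\dot y^{c'}\big)}{u_c-u_{c'}}=0 .
\]
There are more blocks of type $\up$ than of type $\dn$. So the sum, as a rational function of $u_c$, vanishes identically, and each of its numerators is zero. Thus the components of $\dot y$ of type $\dn$ range exactly over $T_y(H_{k-1}\cdot y)$. The slice is therefore the sum of the $F_c$ of type $\pm$, with coordinates $\dot y^c$ and the standard action of $L$. By $L$-invariance, the summands are symplectically orthogonal.

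Let $c$ have type $\pm$. Since $e\perp F_c$, there is a unique $\nu\perp F_c$ with $(x-u_c)\nu=e$. Cramer's rule gives $e^*(t-x)^{-1}e=1/R(t)$, and so $e^*\nu=-1/R(u_c)$. For $\dot y\in F_c$, the matrix $A=\dot y\nu^*-\nu\dot y^*$ satisfies $[A,x]=\dot ye^*+e\dot y^*$. The symplectic form on $F_c$ is therefore
\[
\omega(\dot y_1,\dot y_2)=\langle\dot x_2,A_1\rangle=-\frac{2}{R(u_c)}\im(\dot y_1^*\dot y_2).
\]
By \eqref{eq_R}, $R(u_c)<0$ exactly when an odd number of positions of the $k$-th chain precede $c$, that is, when $c$ has type $+$. Hence
\begin{equation}\label{eq_slice}
\zeta^c=\ii\,|R(u_c)|^{-1/2}\,\dot y^c
\end{equation}
is an isomorphism onto the slice at $p'$.
\end{proof}

Lemma~\ref{lem_local} already suffices for a normal form near the fiber. To reach the whole star we need one more property. Call a Hamiltonian manifold \emph{centered} if, at every point, the value of the moment map annihilates the Lie algebra of the stabilizer.

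\begin{lemma}\label{lem_centered}
The manifold $B_k$ is centered.
\end{lemma}

\begin{proof}
Let $(A',A)\in\fk_k$ fix $(g,\xi)\in B_k$, and put $x=g\xi g^{-1}$. Regard $A'$ as a $k\times k$ matrix. Then $A'=gAg^{-1}$ commutes with $x$, and $\langle\eta,A'\rangle=\langle x,A'\rangle=\langle\xi,A\rangle$. Hence
\[
\langle\mu,(A',A)\rangle=\langle g\Lambda_kg^{-1},A'\rangle-\langle\Lambda_{k-1},A'\rangle .
\]
The image of $A'$ is an $x$-invariant subspace of $\C^{k-1}$, so it is spanned by vectors $v\in\C^{k-1}$ with $xv=tv$ for some $t$. Such a vector satisfies $\eta v=tv$ and $\xi g^{-1}v=tg^{-1}v$. Since $(\eta,\xi)\in\Omega_k$, the number $t$ is an eigenvalue of $\eta^c\oplus\xi^c$ for only one block $c$. Therefore $\Lambda_{k-1}v=u_cv=g\Lambda_kg^{-1}v$. It follows that $\Lambda_{k-1}A'=g\Lambda_kg^{-1}A'$, and the two terms cancel.
\end{proof}

\begin{lemma}[cf.\ \cite{KT,KZ}]\label{lem_extend}
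Let $K$ be a compact Lie group and $\Omega\subset\fk^*$ an invariant convex open neighborhood of $0$. Let $(N,\omega,\mu)$ and $(N',\omega',\mu')$ be Hamiltonian $K$-manifolds whose moment maps are proper as maps to $\Omega$. Suppose that
\begin{enumerate}
\item $N$ is centered,
\item $\omega'=-d\theta'$ for an invariant one-form $\theta'$ with $\theta'(A_{N'})=\langle\mu',A\rangle$ for all $A\in\fk$, and
\item the zero levels of $N$ and $N'$ have isomorphic invariant open neighborhoods.
\end{enumerate}
Then $N$ and $N'$ are isomorphic.
\end{lemma}

\begin{proof}
Fix an invariant norm on $\fk^*$, and put $N_\delta=\{|\mu|<\delta\}$ and $N'_\delta=\{|\mu'|<\delta\}$. By (3) and properness, there is an isomorphism $\chi\colon N_\delta\to N'_\delta$ for some $\delta>0$. Call an invariant one-form $\beta$ \emph{adapted} if $\beta(A_N)=\langle\mu,A\rangle$ for all $A\in\fk$.

We first find an adapted form near each orbit $O\subset N$. By (1), the defining formula gives a well-defined invariant one-form $\beta_O$ on $O$, and Cartan's formula gives $-d\beta_O=\omega|_O$. Let $\pi$ be the projection of an invariant tubular neighborhood onto $O$. By the relative Poincar\'e lemma, $\omega+d\pi^*\beta_O=d\tau_O$ for an invariant form $\tau_O$ vanishing at the points of $O$. Then $\beta=\pi^*\beta_O-\tau_O$ satisfies $-d\beta=\omega$. So $\beta(A_N)-\langle\mu,A\rangle$ is locally constant. It vanishes on $O$, and hence $\beta$ is adapted. An invariant partition of unity now gives an adapted form $\beta$ on $N$ that equals $\chi^*\theta'$ on $N_{\delta/2}$.

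Next we correct $\beta$ to a primitive of $-\omega$. Define an invariant vector field $Z$ by $\iota_Z\omega=-\beta$. Adaptedness gives $d\mu(Z)=\mu$, so the flow $\psi_t$ of $Z$ satisfies $\mu\circ\psi_t=e^t\mu$. By properness and convexity, $\psi_t(p)$ is defined whenever $e^t\mu(p)\in\Omega$, and in particular for all $t\le0$. The form $\kappa=\omega+d\beta$ is closed and invariant, satisfies $\iota_{A_N}\kappa=0$, and vanishes on $N_{\delta/2}$. Put
\[
\tau=\int_0^\infty\psi_{-t}^*(\iota_Z\kappa)\,dt .
\]
On each compact set the integrand vanishes for large $t$, so $\tau$ is smooth, and Cartan's formula gives $d\tau=\kappa$. Moreover, $\tau$ is invariant, annihilates every $A_N$, and vanishes on $N_{\delta/2}$. Replacing $\beta$ by $\beta-\tau$, and $Z$ and $\psi_t$ accordingly, we may assume that $-d\beta=\omega$. Then $\psi_t^*\omega=e^t\omega$.

Let $\psi'_t$ be the flow on $N'$ defined in the same way by $\theta'$. On $N_{\delta/2}$, the map $\chi$ intertwines the two vector fields. So
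\[
p\longmapsto\psi'_t\circ\chi\circ\psi_{-t}(p)\qquad(t\gg0)
\]
is independent of $t$, and it is defined on all of $N$ because $\mu(p)\in\Omega$. This map is equivariant and symplectic, and it intertwines the moment maps. The same formula with $\chi^{-1}$ gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The form $\omega_f$ is symplectic by Proposition~\ref{prop_model}. For each $k$, let $C_k^\circ\subset C_k$ be the open set where $(\Lambda_{k-1}+\ell_k,\Lambda_k+r_k)\in\Omega_k$. The moment maps of $B_k$ and $C_k^\circ$ are proper as maps to the convex open set
\[
\{(\eta-\Lambda_{k-1},\Lambda_k-\xi)\mid(\eta,\xi)\in\Omega_k\},
\]
because the moment maps of $T^*U(k)$ and $C_k$ are proper. Hypothesis (1) of Lemma~\ref{lem_extend} is Lemma~\ref{lem_centered}, hypothesis (2) holds by construction, and hypothesis (3) follows from Lemma~\ref{lem_local} and Theorem~\ref{thm_MGS}. So there are isomorphisms $C_k^\circ\cong B_k$, and under them $\xi_k=\Lambda_k+r_k$. Their product induces the middle map in
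\[
M_f(\bu)\cong[C_1^\circ,\dots,C_n^\circ]\cong[B_1,\dots,B_n]\cong\Phi_\lambda^{-1}(\St(f)).
\]
The first map comes from Proposition~\ref{prop_model} and Lemma~\ref{lem_domain}, and the last from Proposition~\ref{prop_orbit}. Let $\varphi$ be the composite. The eigenvalues of $\xi^c_k=u_c+r^c_k$ are those of $u_c+X^c_k$, so $\Phi_\lambda\circ\varphi=\bu+\Psi_f$.
\end{proof}

\section{Normal forms of orthogonal Gelfand-Cetlin systems}\label{sec_orth}

We obtain the orthogonal case by taking fixed points of an involution. Identify $\mathfrak{so}(n)^*$ with the fixed space of $\sigma(x)=-\bar x$ in $\cH_n$. Each co-adjoint orbit of $SO(n)$, with its KKS form, is then a connected component of a fixed locus $\cO_\lambda^\sigma$. Its GC system consists of the $\lfloor k/2\rfloor$ largest eigenvalues of each $x^{(k)}$, where for even $k$ the last one is multiplied by the sign of the Pfaffian $\Pf(\ii x^{(k)})$. So each of its fibers is open and closed in a fiber of $\Phi_\lambda|_{\cO_\lambda^\sigma}$, and it suffices to describe this restriction together with the signs.

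Let $\bu\in\Phi_\lambda(\cO_\lambda^\sigma)$, and let $f$ be the face with $\bu\in\mathring f$. The reflection $(k,j)\mapsto(k,k+1-j)$ induces an involution $c\mapsto\bar c$ of the blocks. We have $u_{\bar c}=-u_c$, and $w(\bar c)$ is $w(c)$ with its signs reversed. A block of value zero is fixed, so its word has no signs at positive height.

Define $\sigma$ on $M_f$ by sending $(v,q,z)$ in the factor $c$ to $(\bar v,-\bar q,\bar z)$ in the factor $\bar c$. This preserves $\theta_f$. If $u_c=0$, the fixed points in $M_{w(c)}$ have $v$ real and $q_k=\ii p_k$ with $p_k\in E_k$ real, and there $\theta_{w(c)}=\sum p_k\cdot dv_k$. As in the proof of Corollary~\ref{cor_main}(2), they form the cotangent bundle of the manifold $Y^\R_{w(c)}\subset Y_{w(c)}$ of real frames. Therefore
\[
M_f^\sigma\cong\prod_{u_c=0}T^*Y^\R_{w(c)}\times\prod_{u_c>0}\big(M_{w(c)},2\omega_{w(c)}\big).
\]
Let $E_k^0$ and $X_k^0$ be the sums of the $E^c_k$ and $X^c_k$ over the blocks of value zero. Over $M_f^\sigma$, the operator $\ii X_k^0$ is skew-symmetric on the real part of $E_k^0$.

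\begin{theorem}\label{thm_orth}
The map $\varphi$ of Theorem~\ref{thm_main} can be chosen to commute with $\sigma$. It then restricts to a symplectomorphism
\[
M_f^\sigma\cap M_f(\bu)\longrightarrow\cO_\lambda^\sigma\cap\Phi_\lambda^{-1}(\St(f))
\]
with $\Phi_\lambda\circ\varphi=\bu+\Psi_f$. For even $k$, the real part of $E_k^0$ has an orientation over this set for which $\Pf(\ii x^{(k)})$ and $\Pf(\ii X_k^0)$ have the same sign. If $E^0_k=0$, this means that the sign is locally constant.
\end{theorem}

\begin{proof}
In Section~\ref{sec_proof}, choose $\Lambda_k=-\bar\Lambda_k$ and bases with $\overline{e^k_{c,j}}=e^k_{\bar c,j}$. Let $\sigma$ act on $K_k$ by complex conjugation and on $B_k$ by $(g,\xi)\mapsto(\bar g,-\bar\xi)$. On $C_k$, let it send $(g,\xi,\zeta)$ in the factor $c$ to $(\bar g,-\bar\xi,\bar\zeta)$ in the factor $\bar c$. These maps preserve the one-forms. They make $B_k$ and $C_k^\circ$ Hamiltonian $K_k\rtimes\Z/2$-manifolds with the same moment maps as before, and $\sigma$ fixes $p'$.

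The function $R$ in \eqref{eq_R} is odd, so $s=0$ and $|y^c|=|y^{\bar c}|$. With the choices made in Lemma~\ref{lem_local}, we get $\bar y=-y$ and $\bar n_c=n_{\bar c}$, and hence $\bar g=g$. So $\sigma$ fixes $p$. It acts on the slice by $\dot y\mapsto-\overline{\dot y}$, so \eqref{eq_slice} commutes with $\sigma$. We may therefore apply Theorem~\ref{thm_MGS} and Lemma~\ref{lem_extend} to $K_k\rtimes\Z/2$, and we obtain isomorphisms $C_k^\circ\cong B_k$ commuting with $\sigma$. By the formulas in Propositions~\ref{prop_model} and \ref{prop_orbit}, the involutions induced on the two reductions are those defined above. So $\varphi$ commutes with $\sigma$.

For the signs, consider $J_k=\gamma_k\big(\bigoplus_cb^c_k\big)^*$, where $\bigoplus_c\C^{m_k(c)}$ is identified with $\C^k$ by the chosen bases. It is $H$-invariant, so it defines a unitary isomorphism $\bigoplus_cE^c_k\to\C^k$ over $M_f(\bu)$. By \eqref{eq_xk}, it carries $\bigoplus_c(u_c+X^c_k)$ to $x^{(k)}$. Over the fixed locus it commutes with complex conjugation. There, for $u_c>0$, the eigenvalues of $u_c+X_k^c$ exceed their own negatives by \eqref{eq_domain}. So the sum of the operators $u_c+X^c_k$ with $u_c\ne0$ is invertible. Orient the real part of the corresponding bundle so that $\ii$ times this sum has positive Pfaffian. Then orient the real part of $E^0_k$ so that $J_k$ preserves orientation. The claim follows from the multiplicativity of the Pfaffian.
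\end{proof}

\section{Fibers that are products of spheres}\label{sec_spheres}

We return to the unitary case and study the fiber $\Phi_\lambda^{-1}(\bu)\cong Y_f$. A point counts as the empty product of spheres.

\begin{theorem}\label{thm_spheres}
For $\bu\in\mathring f$, the following are equivalent.
\begin{enumerate}
\item $\Phi_\lambda^{-1}(\bu)$ is diffeomorphic to a product of spheres.
\item $\Phi_\lambda^{-1}(\bu)$ is homotopy equivalent to a product of spheres.
\item For every block $c$ and all $k<l$ with $m_k(c)\ge m_l(c)+2$, the pair $(m_k(c),m_l(c))$ is $(2,0)$ or $(4,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a word $w$, let $Y^l$ be the manifold of partial frames $(v_j)_{j\in D,\,j\le l}$. If $w_l=\dn$, then $Y^l$ is the sphere bundle of $E_{l-1}\to Y^{l-1}$, and otherwise $Y^l=Y^{l-1}$. Each arrow adds or removes a trivial line. So there are unitary isomorphisms
\begin{equation}\label{eq_stable}
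E_k\oplus\C^{h-m_k}\cong E_l\oplus\C^{h-m_l}\ \text{ over }Y^l\qquad\text{if }k\le l\text{ and }h\ge m_k,\dots,m_l .
\end{equation}
Taking $k=0$, we see that $E_l$ is stably trivial, and that it is trivial if $m_l=\max_{j\le l}m_j$. Let $\nu_h\to S^{2h-1}$ be the bundle with fiber $v^\perp\subset\C^h$ at $v$.

\smallskip
(3)$\Rightarrow$(1). It suffices to show that $E_{l-1}\to Y^{l-1}$ is trivial as a real bundle whenever $w_l=\dn$. Let $h=\max_{j<l}m_j$. We may assume that $h>m_{l-1}$. Then (3) gives $h\in\{2,4\}$ and $m_{l-1}=h-1$. Let $j<l$ be the last index with $m_j=h$. The bundle $E_j$ is trivial, so $E_{j+1}$ is pulled back from $\nu_h$. Also $E_{l-1}\cong E_{j+1}$ by \eqref{eq_stable}. Finally, $\nu_2$ and $\nu_4$ are trivial as real bundles, because $\pi_2(SO(2))=0$ and $\pi_6(SO(6))=\pi_6(SU(4))=0$.

\smallskip
(1)$\Rightarrow$(2) is clear.

\smallskip
(2)$\Rightarrow$(3). We use cohomology with $\Z/2$ coefficients. The manifold $Y_f$ is a tower of sphere bundles, say $d$ of them, and their Euler classes vanish by stable triviality. For each stage choose any class restricting to the generator of its fiber. By the Leray-Hirsch theorem, the square-free monomials in the resulting classes $x_1,\dots,x_d$ form a basis of $H^*(Y_f)$; compare \cite{CL}.

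Suppose that (2) holds and that (3) fails for some $c$, $k$ and $l$. It still fails if $m_k$ is replaced by $h=\max_{j\le l}m_j$. Thus $h\ge3$ and $h-m_l\ge s$, where $s=3$ if $h=4$ and $s=2$ otherwise. For $1\le a\le s$, let $j_a<l$ be the last index of height $h-a+1$. Then $w_{j_a+1}=\dn$, the bundle $E_{j_1}$ is trivial, and $E_{j_{a+1}}\cong E_{j_a+1}$ for $a<s$ by \eqref{eq_stable}. Under these isomorphisms, the vectors $v_{j_1+1},\dots,v_{j_s+1}$ define a map
\[
\rho\colon Y_f\longrightarrow W_{h,s}
\]
to the Stiefel manifold of orthonormal $s$-frames in $\C^h$. It sends these $s$ stages fiberwise isomorphically to the stages of the tower $W_{h,s}\to\dots\to W_{h,1}\to\mathrm{point}$. So we may take $s$ of the classes $x_1,\dots,x_d$ to be the pull-backs of the generators of $H^*(W_{h,s})$. In particular, $\rho^*$ is injective.

If $h=4$, then $W_{4,3}=SU(4)$, and $Sq^2$ is non-zero on $H^3(SU(4))$. This is a contradiction, since $Sq^2$ vanishes on a product of spheres.

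Let $h\ne4$. Since $\dim H^*(Y_f)=2^d$, the product of spheres has $d$ factors. So any product of $d+1$ classes of positive degree vanishes. As $x_1\cdots x_d\ne0$, none of the $x_a$ is decomposable, and hence each restricts non-trivially to some sphere factor. Restricting $\rho$ to two suitable factors gives a map $S^{2h-3}\times S^{2h-1}\to W_{h,2}$ that is an isomorphism on cohomology. Both spaces are simply connected, so it is a $2$-local equivalence.

We conclude by a classical argument; compare \cite{JW}. The equivalence gives a map from $W_{h,2}$, the sphere bundle of $\nu_h$, to the localization $S^{2h-3}_{(2)}$, and this map is a $2$-local equivalence on a fiber. Put $m=2h-1$. Since $TS^m\cong\nu_h\oplus\R$, suspension gives a map from the Thom space of $TS^m$ to $S^m_{(2)}$ whose degree on the bottom cell is a unit. Compose it with the collapse map of $S^m\times S^m$ associated with a tubular neighborhood of the diagonal. The resulting map $S^m\times S^m\to S^m_{(2)}$ has unit degree on both axes. Hence the Whitehead square $[\iota_m,\iota_m]$ vanishes $2$-locally. It has order at most two because $m$ is odd, so it is zero and $S^m$ is an $H$-space. By Adams' theorem \cite{Ad}, $m\in\{1,3,7\}$. This contradicts $h\ge3$ and $h\ne4$.
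\end{proof}

\begin{example}
The $SU(3)$-fiber noted in \cite{CKO} has a block with heights $1,2,3,2,1$, and the pair $(3,1)$ violates (3). On the other hand, the example in the introduction of \cite{CL} has the factor $U(2)\backslash(U(4)\times U(3))/U(2)$. Its heights rise to $4$, fall to $2$, rise to $3$ and end at $2$. By the proof of (3)$\Rightarrow$(1), this factor is diffeomorphic to $S^7\times S^5\times S^5$.
\end{example}

\end{document}
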